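\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A Hochstadt-Lieberman theorem for the Sturm-Liouville operator\\ on a compact graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

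\vspace{0.5cm}

{\bf Abstract.} We study the Sturm-Liouville operator on a compact simple graph with rationally independent edge lengths and any number of cycles. The potential is given on a part of the graph and is recovered on the rest from a single spectrum. Uniqueness and uniform Lipschitz stability are proved for all real $L_2$-potentials. In particular, if no vertex has degree two, the spectrum determines the potential on any edge, boundary or internal, which is shorter than half of the graph. If all degrees are odd, it determines the potential on almost half of every edge simultaneously. The bound one half is sharp.

\vspace{1cm}

{\bf \large 1. Introduction}

\bigskip

Sturm-Liouville operators on metric graphs describe waves in thin branching structures (see the monographs \cite{BK13, Kur24}). We are concerned with {\it coefficient inverse problems}, in which the graph and the vertex conditions are fixed and the potential has to be found from spectral data. On an interval, two spectra suffice by Borg's theorem \cite{Borg}. On graphs, the basic theorems of V.A.~Yurko \cite{Yur05, Yur16} use a number of spectra that grows with the graph. Their stability has recently been established for trees and stars \cite{B25, CB26, Kuz26}.

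One spectrum is enough on an interval if half of the potential is known. This is the theorem of Hochstadt and Lieberman \cite{HL78}. It was refined in \cite{GS00}, and its uniform stability was proved in \cite{B24}. The corresponding {\it partial} inverse problems on graphs were first studied for stars by V.N.~Pivovarchik \cite{Piv00} and C.-F.~Yang \cite{Yang10}. N.P.~Bondarenko \cite{B17} recovered the potential on one edge of a star from a part of the spectrum, proved local solvability and stability, and raised the question of the minimal data determining a quantum graph. The result closest to ours is her extension \cite{B21} of this theory to one boundary edge of an arbitrary graph. Two edges of a star, a subtree and the loop of a lasso were treated in \cite{B2, B19, YB}, with the help of further spectra or other additional data. A survey is given in \cite{B23}.

In these works the unknown part is attached to the rest of the graph at one point, so the eigenvalues interpolate its Weyl function. This reduction is not available if the unknown edge lies on a longer cycle, or if the unknown part has many components. To our knowledge, no general one-spectrum theorem has been obtained in either case.

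In this paper, we prove such a theorem. The graph is divided into connected pieces, and the potential is unknown on one interval in each piece. Roughly speaking, we require each interval to be shorter than half of its piece. The unknown set may consist of many whole edges, or it may meet every edge and occupy almost half of the graph. We show that one spectrum determines the potential, with a Lipschitz estimate that is uniform on balls of $L_2$. No genericity or smoothness of the potential is assumed, and the eigenvalues may be multiple. We also show that the estimate fails on every graph once more than half of the potential is unknown.

Our method is to move a hypothetical counterexample to high energy by means of multipliers of small exponential type. There the problem becomes a linear equation with polynomial coefficients. A dimension count produces a polynomial solution of this equation, and an algebraic argument shows that none exists. Several ingredients are borrowed. Rationally independent lengths were used to recover the geometry in \cite{GSm01}. The description of high energies by a polynomial on a torus goes back to \cite{BG00} (see also \cite{KS20}). Passing to limits of translates is the method of limit operators \cite{RRS04}. The comparison of volume with boundary in Lemma~\ref{lem:entire} is known in the theory of quasicrystals \cite{KLS03}. Our assumption (ii) is related to the balanced vertices of \cite{DP11}.

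\bigskip

{\bf \large 2. Problem statement}

\bigskip

Let $G$ be a compact connected graph without loops and multiple edges. Its edges $e_j$, $j = \overline{1,m}$, $m \ge 2$, are identified with the intervals $[0, l_j]$. Vertices of degree one are called {\it boundary} vertices, and $V$ is the set of the remaining, {\it internal}, vertices. The length of a set $K \subset G$ is denoted by $|K|$.

For a real potential $q = [q_j]_{j=1}^m \in L_2(G)$, consider the boundary value problem $L$ for the equations
\begin{equation} \label{eqv}
  -y_j'' + q_j(x) y_j = \la y_j, \quad x \in (0, l_j), \quad j = \overline{1,m},
\end{equation}
with the Dirichlet conditions at the boundary vertices and the standard conditions at each $v \in V$: the function $y$ is continuous at $v$, and the sum of its derivatives directed from $v$ into the edges is zero. Let $\la_1 \le \la_2 \le \dots$ be the eigenvalues of $L$, repeated according to multiplicity. Put $\rho_n = \sqrt{\la_n}$ and $\rho_n^0 = \pi n / |G|$. The symbol $\| \cdot \|$ stands for the $L_2$-norm. A tilde marks the objects corresponding to a second potential $\tilde q$.

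\begin{lem} \label{lem:weyl}
If $\| q \| \le Q$, then $|\rho_n - \rho_n^0| \le C_Q$ for all $n \in \mathbb N$.
\end{lem}

\begin{proof}
For $q = 0$, compare $L$ with the Dirichlet and the Neumann problems on the disjoint edges. In general, $\left| \int q |y|^2 \right| \le n^{-1} \| y' \|^2 + C_Q n \| y \|^2$. By the min-max principle, the potential shifts $\la_n$ by $O(n)$.
\end{proof}

Divide the edges of $G$ into connected subgraphs $G_1, \dots, G_p$, which we call {\it pieces}. A vertex belonging to several pieces is a {\it junction}. For each $k = \overline{1,p}$, fix a closed interval $I_k$ on an edge of $G_k$, and put $U = I_1 \cup \dots \cup I_p$.

\medskip

{\bf IP}. Find $q$ on $U$, if $q$ on $G \setminus U$ and the eigenvalues $\{ \la_n \}_{n \in \mathcal N}$, $\mathcal N \subset \mathbb N$, are known.

\medskip

Define the integers
$$
  \si_k(v) = \sum_{s \le k} \deg_{G_s} v - \sum_{s > k} \deg_{G_s} v, \quad v \in V, \quad k = \overline{0,p}.
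$$
We work under the following {\bf assumptions}.

\smallskip

(i) The lengths $l_1, \dots, l_m$ are linearly independent over $\mathbb Q$.

(ii) $\si_k(v) \notin \{ 0, 2, -2 \}$ for all $v \in V$ and $k = \overline{0,p}$.

(iii) $I_k$ contains no junction. It is either a whole edge or contains no internal vertex.

(iv) The edge carrying $I_k$ can be oriented so that $I_k = [a_k, b_k]$ with $b_k < |G_k|/2$.

\smallskip

Assumption (ii) holds, for example, if $G$ has no vertices of degree two and all the junctions have odd degree.

\begin{thm} \label{thm:main}
Under the assumptions (i)--(iv), there exists an integer $N$ with the following property. Suppose that the elements of $\mathbb N \setminus \mathcal N$, except for finitely many, are at least $N$ apart. Then, for every $Q > 0$, there exists $C$ such that
\begin{equation} \label{stab}
  \| q - \tilde q \| \le C \Bigl( \sum_{n \in \mathcal N} |\la_n - \tilde \la_n|^2 \Bigr)^{1/2}
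\end{equation}
whenever $q = \tilde q$ on $G \setminus U$ and $\| q \|, \| \tilde q \| \le Q$. In particular, the solution of the IP is unique.
\end{thm}

The two extreme partitions, $p = 1$ and $p = m$, give the following results.

\begin{cor}
Suppose that (i) holds and that $G$ has no vertices of degree two. Let $e_j$ be any edge with $l_j < |G|/2$. Then the spectrum and the potential on the other edges determine $q_j$, and \eqref{stab} holds.
\end{cor}

\begin{cor} \label{cor:half}
Suppose that (i) holds and that all the vertices have odd degree. Orient the edges arbitrarily, and on each edge $e_j$ choose a closed interval $I_j \subset [0, l_j/2)$ containing no internal vertex. Then the spectrum and the potential outside these intervals determine $q$, and \eqref{stab} holds.
\end{cor}

The next theorem shows that one half is the exact threshold. It does not use (i)--(iv).

\begin{thm} \label{thm:sharp}
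1. If $U$ is any finite union of intervals and $|U| > |G|/2$, then \eqref{stab} fails for $\mathcal N = \mathbb N$ and every $Q > 0$.

2. Let $U = [0, b]$ lie on an edge whose end $0$ is a boundary vertex, and let $b > |G|/2$. Then, for every $q$, there are infinitely many potentials which coincide with $q$ outside $U$ and have the same spectrum.
\end{thm}

\begin{remark}
Theorem~\ref{thm:main} also allows many whole edges to be unknown. Let (i) hold and all degrees be odd. Take any set of edges, no two of which have a common end or are joined by an edge, and each of which is shorter than the total length of the edges adjacent to it. Start a piece from each chosen edge and its adjacent edges. Attach the remaining edges, one at a time, to pieces they touch. Then (ii)--(iv) hold.
\end{remark}

\begin{remark}
Assumption (i) cannot simply be dropped: on an equilateral star, the potentials on two edges can be interchanged. We do not know whether Corollary~\ref{cor:half} remains true in the presence of vertices of even degree greater than two. Our proof does not give explicit values of $N$ and $C$.
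\end{remark}

When one interval $I_k = [a,b]$ is under discussion, $e$ denotes its edge, $l$ is the length of $e$, and $v$, $u$ are the ends $x = 0$ and $x = l$, respectively. By (iii) and (iv), we may assume that $b < |G_k|/2$ and that $I_k$ is of one of three types.

\smallskip

{\it Type 1}: $0 < a < b < l$.

{\it Type 2}: $a = 0$, and $v$ is a boundary vertex.

{\it Type 3}: $I_k = e$, and $u, v \in V$.

\smallskip

Let $\de$ be the least positive number among all the $l_j$ and the values of $2a$ and $2(l-b)$ for all the intervals $I_k$.

\bigskip

{\bf \large 3. Characteristic function}

\bigskip

Put $\la = \rho^2$. Let $S_j(x, \la)$ solve \eqref{eqv} with $S_j(0,\la) = 0$, $S_j'(0,\la) = 1$. For any solution $y$, set $y^{\pm} = \frac12 \bigl( y \pm \frac{y'}{i\rho} \bigr)$. For a subinterval $J$ of an edge, let $T_J(\rho)$ be the matrix carrying $(y^+, y^-)^T$ from the left end of $J$ to the right end. Then $\det T_J = 1$, and $\rho T_J$ is entire of exponential type at most $|J|$. The standard asymptotics \cite{FY01} give
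\begin{equation} \label{asT}
  T_J(\rho) = \diag \bigl( e^{i\rho|J|}, e^{-i\rho|J|} \bigr) + O(\rho^{-1}), \quad |\rho| \to \iy,
\end{equation}
uniformly in each horizontal strip and for $\| q \| \le Q$. Write $T = T_{e_j}$, and introduce the scattering matrix of the edge,
\begin{equation} \label{defR}
  R_j = \frac{1}{T_{22}} \begin{bmatrix} -T_{21} & 1 \\ 1 & T_{12} \end{bmatrix}.
\end{equation}
It maps $(y^+(0), y^-(l_j))^T$ to $(y^-(0), y^+(l_j))^T$. Hence $i\rho \, (\one - 2R_j(\one + R_j)^{-1})$, where $\one$ is the unit matrix, maps the values of $y$ at the ends of $e_j$ to its derivatives directed into $e_j$. Moreover, $\det(\one + R_j) = -2i\rho S_j(l_j,\la)/T_{22}$.

If $e_j$ carries an interval of type 2, we replace \eqref{defR} by
\begin{equation} \label{defR2}
  R_j = \begin{bmatrix} 0 & e^{i\rho l_j} \\ e^{i\rho l_j} & S_j^+/S_j^- + e^{2i\rho l_j} \end{bmatrix},
\end{equation}
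with $S_j^{\pm}$ taken at $x = l_j$. This does not change the entry of $R_j(\one + R_j)^{-1}$ corresponding to the internal vertex, and now $\det(\one + R_j) = S_j/S_j^-$. In both cases,
$$
  R_j = R^0(e^{i\rho l_j}) + O(\rho^{-1}), \quad R^0(z) := \begin{bmatrix} 0 & z \\ z & 0 \end{bmatrix}.
$$

For a set of edges $K$, a function $\si \colon V \to \mathbb Z$ and arbitrary symmetric matrices $R_j$, define
$$
  M[K,\si] = \diag \si - 2 \sum_{e_j \in K} R_j (\one + R_j)^{-1}, \quad
  \mathcal P[K,\si] = \det M[K,\si] \prod_{e_j \in K} \det(\one + R_j).
$$
The matrix $M$ is indexed by $V$. Each $2 \times 2$ block is placed at the ends of its edge, and the rows and columns of boundary vertices are discarded.

For the matrices \eqref{defR}, \eqref{defR2}, the matrix $i\rho M[G,\deg]$ is the Dirichlet-to-Neumann matrix of $G$ at the internal vertices. Thus
$$
  \Delta(\la) = \det (i\rho M[G,\deg]) \prod_{j=1}^m S_j(l_j,\la)
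$$
is the usual {\it characteristic function}, that is, the determinant of the linear system given by the vertex conditions. Its zeros are the eigenvalues, with their multiplicities. Consequently, for large $\mathrm{Re}\, \rho$ in any horizontal strip, the function
$$
  D(\rho) := \mathcal P[G,\deg](R_1(\rho), \dots, R_m(\rho))
$$
is analytic, and its zeros are the numbers $\rho_n$, with their multiplicities.

Let us single out an edge $e \notin K$ with ends $v$, $u$ and matrix $R$. The determinant of $M[K \cup e, \si]$ is affine in the entries and the determinant of the block $R(\one + R)^{-1}$. After multiplication by $\det(\one + R)$, this block and its determinant become $R + (\det R) \one$ and $\det R$. Hence
\begin{equation} \label{expand}
  \mathcal P[K \cup e, \si] = A_0 + \al R_{11} + \be R_{22} + A_1 R_{12} + A_2 \det R,
\end{equation}
where the coefficients do not depend on $R$. In particular, $\mathcal P$ is a polynomial. Taking $R$ diagonal, we find
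\begin{equation} \label{coef}
\begin{gathered}
  A_0 = \mathcal P[K,\si], \quad A_2 = \mathcal P[K, \si - 2\chi_v - 2\chi_u], \\
  \al = \mathcal P[K, \si - 2\chi_v], \quad \be = \mathcal P[K, \si - 2\chi_u].
\end{gathered}
\end{equation}
Here $\chi_v$ is the indicator function of $v$ on $V$. If $v$ is a boundary vertex, then $\chi_v = 0$ and $A_1 = 0$.

Denote by $P[K,\si](z)$ the value of $\mathcal P[K,\si]$ at $R_j = R^0(z_j)$. In this case, the edge $e_j$ contributes $2z_j^2/(1 - z_j^2)$ to the diagonal of $M$ and $-2z_j/(1 - z_j^2)$ off the diagonal. The polynomial $P[K,\si]$ has degree at most two in each variable, and setting $z_j = 0$ amounts to deleting $e_j$ from $K$. Furthermore,
\begin{equation} \label{sym}
  P[K,\si](0) = \prod_{w \in V} \si(w), \quad
  P[K,\si](z^{-1}) \prod_{e_j \in K} z_j^2 = \pm P[K, 2\deg_K - \si](z).
\end{equation}
From now on, the coefficients \eqref{coef} are taken at $R_j = R^0(z_j)$. By \eqref{expand}, the derivative of $\mathcal P[K \cup e,\si]$ at $R = R^0(z_e)$ in the direction
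\begin{equation} \label{dir}
  \dot R = \begin{bmatrix} f & z_e d \\ z_e d & g \end{bmatrix}
\end{equation}
equals $\al f + \be g + \ga d$, where $\ga = z_e A_1 - 2 z_e^2 A_2$.

\bigskip

{\bf \large 4. The limit equation}

\bigskip

Put $P = P[G,\deg]$. Let $\mathcal L_k(f,g,d)$ be the derivative of $\mathcal P[G,\deg]$ in the direction \eqref{dir} on the edge carrying $I_k$. This section is devoted to the equation
\begin{equation} \label{limit}
  \sum_{k=1}^p \mathcal L_k(f_k, g_k, d_k) = P H.
\end{equation}

The {\it frequency} of a monomial $z^{\bn}$, $\bn \in \mathbb Z^m$, is the number $\bn \cdot \bl = \sum n_j l_j$. By (i), different monomials have different frequencies. Therefore the lowest frequencies of Laurent polynomials add under multiplication, and so do the highest ones. An entire function {\it has frequencies in} a compact set $W$ if it is the Fourier transform $\int \mu(t) e^{i\rho t} \, dt$ of a distribution supported in $W$.

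A triple $(f,g,d)$ associated with $I_k = [a,b]$ is called {\it $\eps$-admissible} if the frequencies of its components lie within distance $\eps$ of the following sets:
\begin{equation} \label{windows}
\begin{array}{llll}
  \text{types 1, 3:} \quad & f \colon [2a, 2b], \quad & g \colon [2l - 2b, 2l - 2a], \quad & d \colon \{ 0 \}; \\
  \text{type 2:} & f = 0, & g \colon [2l - 2b, 2l + 2b], & d = 0.
\end{array}
\end{equation}

We begin with one piece. In Lemmas~\ref{lem:coprime}--\ref{lem:piece}, we fix $k$, put $K = G_k \setminus e$ and $\si = \si_k$, and use the corresponding polynomials \eqref{coef}. Denote
$$
  P_k = P[G_k,\si_k] = A_0 + z_e A_1 - z_e^2 A_2.
$$
Since $2\deg_{G_k} - \si_k = -\si_{k-1}$, it follows from (ii) and \eqref{sym} that $\al$ and $\be$ have the extreme frequencies $0$ and $2|K|$. Likewise, $P_k$ has the extreme frequencies $0$ and $2|G_k|$.

Put $\varkappa(w) = 1 - 2/\si(w)$ for $w \in V$, and $\varkappa(w) = 1$ for a boundary vertex. By (ii), $\varkappa(w) \ne 0$. Suppose that the only nonzero variables belong to some edges $e_j = x w_j$ with a common end $x \in V$. Eliminating the vertices $w_j$ from $M$, we obtain
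\begin{equation} \label{star}
  P[K,\si] = c \prod_j (1 - \varkappa(w_j) z_j^2) \Bigl( \si(x) + \sum_j Y_j \Bigr), \quad
  Y_j := \frac{2 \varkappa(w_j) z_j^2}{1 - \varkappa(w_j) z_j^2}, \quad c \ne 0.
\end{equation}
The same formula, with $\si$ modified as in \eqref{coef}, applies to $\al$ and $\be$.

\begin{lem} \label{lem:coprime}
The polynomials $\al$ and $\be$ are coprime.
\end{lem}

\begin{proof}
Let $\Theta$ be a nonconstant common factor, and call an edge {\it active} if its variable occurs in $\Theta$. Note that if $\al$ or $\be$ still has degree two after restriction to the $z_j$-axis, then the restriction of each of its factors keeps its degree in $z_j$.

Suppose that an active edge $e_1 = xw$ has an end $x \in \{ u, v \}$. Then $w \notin \{ u, v \}$, since $G$ has no multiple edges. By \eqref{star}, the restrictions of $\al$ and $\be$ to the $z_1$-axis are, in some order, nonzero multiples of
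$$
  \si(x) - (\si(x) - 2) \varkappa(w) z_1^2, \quad \si(x) - 2 - (\si(x) - 4) \varkappa(w) z_1^2.
$$
The first one has degree two, so the restriction of $\Theta$ has a root. But these two polynomials have no common root.

Now suppose that no active edge meets $\{ u, v \}$. Since $G_k$ is connected, $K$ contains an active edge $e_1 = x w_1$ and an inactive edge $e_2 = x w_2$ with a common end $x$. Take that one of $\al$, $\be$ in which $\si(w_2)$ is not modified, and set all the variables except $z_1$, $z_2$ to zero. The result has the form \eqref{star}, and it has degree two on the $z_1$-axis. Hence the restriction of $\Theta$ has a root $z_1 = z_1^*$, and \eqref{star} vanishes at $z_1^*$ for all $z_2$. If $\varkappa(w_1) (z_1^*)^2 = 1$, then \eqref{star} equals $2c \, (1 - \varkappa(w_2) z_2^2)$, which is not identically zero. Otherwise $Y_2$ must be constant, which is false.
\end{proof}

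\begin{lem} \label{lem:ideal}
If $I_k$ is of type 3, then neither $A_0$ nor $A_2$ belongs to the ideal $(\al, \be)$ of the ring of Laurent polynomials.
\end{lem}

\begin{proof}
We find a point with nonzero coordinates at which $\al = \be = 0$ and $A_0 \ne 0$. The vertices $v$, $u$ are not junctions, so $\si(v) = \deg v \ge 3$ and $\si(u) = \deg u \ge 3$. Choose edges $e_1 = v w_1$ and $e_2 = u w_2$ of $K$ with $w_1 \ne w_2$. If $\deg v = 4$, choose one more edge $vw \in K$ with $w \notin \{ w_1, w_2 \}$, and give its variable a small value $t \ne 0$. Do the same at $u$ if $\deg u = 4$. Set the remaining variables to zero.

Elimination of all the vertices except $v$ and $u$ reduces $M[K,\si]$ to a symmetric $2 \times 2$ matrix $B$ with
$$
  B_{11} = \deg v + Y_1 + c_v t^2 + O(t^4), \quad B_{22} = \deg u + Y_2 + c_u t^2 + O(t^4), \quad B_{12} = O(t^2).
$$
The terms containing $t$ do not depend on $z_1$, $z_2$. If $\deg v = 4$, then $c_v = 2\varkappa(w) \ne 0$, and similarly for $u$. Up to a common factor, which is nonzero when $Y_1$ and $Y_2$ are finite,
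$$
  A_0 = \det B, \quad \al = \det B - 2B_{22}, \quad \be = \det B - 2B_{11}.
$$
Let $y = 2 + O(t^4)$ be a root of $y^2 - 2y = B_{12}^2$. The equations $B_{11} = B_{22} = y$ prescribe values of $Y_1$ and $Y_2$ different from $0$ and $-2$. The function $Y_j$ takes every such value at a point $z_j \ne 0$, with a nonzero derivative. At the resulting point, $\al = \be = 0$ and $A_0 \ne 0$. The Jacobian of $(\al,\be)$ with respect to $(z_1,z_2)$ is a nonzero multiple of $y^2 - (y-2)^2 \ne 0$. By the implicit function theorem, the vanishing coordinates can be made small and nonzero. This proves the assertion for $A_0$.

By \eqref{sym}, the substitution $z \to z^{-1}$ turns $A_2$, $\al$, $\be$, up to signs and monomial factors, into the polynomials $A_0$, $\be$, $\al$ for the function $-\si_{k-1}$. This function also avoids the values $0$, $\pm 2$, and it equals the degree at $u$ and $v$. So the same argument applies to $A_2$.
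\end{proof}

\begin{lem} \label{lem:piece}
For sufficiently small $\eps > 0$, the following holds for all $\theta \in \mathbb R$. Let $f$, $g$, $d$, $H$ be Laurent polynomials in the variables of $G_k$. Suppose that $(f,g,d)$ is $\eps$-admissible with respect to the sets \eqref{windows} shifted by $\theta$, and that
\begin{equation} \label{piece}
  \al f + \be g + \ga d = P_k H.
\end{equation}
Then $f = g = d = 0$.
\end{lem}

\begin{proof}
Assume that $2\eps < \de$ and $4b + 2\eps < 2|G_k|$, which is possible by (iv).

{\it Type 2.} Here $P_k = \al - z_e^2 \be$ is coprime to $\be$ by Lemma~\ref{lem:coprime}, so $P_k$ divides $g$. The frequencies of $g$ lie in an interval of length $4b + 2\eps < 2|G_k|$. Hence $g = 0$.

\smallskip

For the other two types, the left-hand side of \eqref{piece} has frequencies in $\theta + [-\eps, 2|G_k| + \eps]$. Therefore $H$ has frequencies in $\theta + [-\eps,\eps]$.

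\smallskip

{\it Type 1.} The frequencies of $\al f + \be g$ lie in $\theta + [\de - \eps, 2|G_k| - \de + \eps]$, and those of $\ga d$ are at least $\theta + \de - \eps$. Comparing the lowest frequencies in \eqref{piece}, we get $H = 0$. The highest frequency of $\ga$ is $2|G_k|$, so comparing the highest frequencies we get $d = 0$. By Lemma~\ref{lem:coprime}, $f = \be \psi$ and $g = -\al \psi$ for some Laurent polynomial $\psi$. If $\psi \ne 0$ and $\xi$ is its lowest frequency, then \eqref{windows} gives
$$
  \theta + 2l - 2b - \eps \le \xi, \quad \xi + 2|K| \le \theta + 2b + \eps.
$$
Thus $2|G_k| \le 4b + 2\eps$, a contradiction.

\smallskip

{\it Type 3.} Now $l < |K|$. Fix $\om > 0$ with $2l + 3\om < 2|K|$, and let $\eps \le \om$.

We first show that the ideal $(\al,\be)$ contains an element $\Pi = \Pi_1 \al + \Pi_2 \be \ne 0$ with frequencies in $[0,\om]$. Let $K$ have $r$ edges. Among the monomials with exponents in $\{ 0, \dots, X \}^r$, at least $cX^{r-1}$, $c > 0$, have frequencies in one interval of length $\om$. By Lemma~\ref{lem:coprime}, the common zero set of $\al$ and $\be$ has codimension at least two. Hence the polynomials of degree at most $rX$ span a space of dimension $O(X^{r-2})$ modulo $(\al,\be)$. For large $X$, a nontrivial combination of our monomials lies in the ideal. Dividing it by its lowest monomial, we obtain $\Pi$.

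Next we record a property of division. Measure the distance between monomials by the distance between their exponents in $\mathbb Z^m$. Let $\Gamma \ne 0$ be a fixed Laurent polynomial with the extreme frequencies $\xi_- \le \xi_+$, and let $\psi$ have frequencies in an interval of fixed length. Then each monomial of $\psi$, of frequency $\xi$, lies within a bounded distance of a monomial of $\Gamma\psi$ of frequency $\le \xi + \xi_-$. It also lies within a bounded distance of a monomial of $\Gamma\psi$ of frequency $\ge \xi + \xi_+$. Indeed, write $\psi = \Gamma^{-1} \cdot \Gamma\psi$, and expand $\Gamma^{-1}$ in the geometric series in increasing, respectively decreasing, frequencies. Each series has finitely many terms in any bounded range of frequencies. Here and below, the bounds do not depend on $\eps$, $\theta$ or the solution.

Put $Z = P_k H - \ga d = \al f + \be g$ and $\psi = \Pi_2 f - \Pi_1 g$. Then
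\begin{equation} \label{bezout}
  \be \psi = \Pi f - \Pi_1 Z.
\end{equation}
The frequencies of $\Pi f$ lie in $[\theta - \om, \theta + 2l + 2\om]$. By the choice of $\om$, every real $\xi$ satisfies $\xi < \theta - \om$ or $\xi + 2|K| > \theta + 2l + 2\om$. Applying the division property with $\Gamma = \be$, we see that each monomial of $\psi$ lies within a bounded distance of a monomial of $Z$. The same then holds for $\Pi f$, by \eqref{bezout}, and for $f$, by division. It holds for $g$ as well, since $\be g = Z - \al f$.

Consequently, all the monomials of $f$ and $g$ lie within a bounded distance of the set $\Sigma$ of the monomials of $H$ and $d$. If $\Sigma$ is empty, then $f = g = d = 0$. Otherwise, note that the frequencies of the elements of $\Sigma$ differ by at most $2\eps$. By (i), their mutual distances exceed any prescribed bound when $\eps$ is small. Hence the terms of \eqref{piece} situated near one element of $\Sigma$ satisfy \eqref{piece} by themselves. Dividing by this element, we find constants $(H_0, d_0) \ne (0,0)$ such that
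$$
  H_0 P_k - d_0 \ga = H_0 A_0 + (H_0 - d_0) z_e A_1 - (H_0 - 2d_0) z_e^2 A_2 \in (\al,\be).
$$
Since $\al$ and $\be$ do not depend on $z_e$, the coefficient of each power of $z_e$ lies in the ideal. Lemma~\ref{lem:ideal} gives $H_0 = H_0 - 2d_0 = 0$, a contradiction.
\end{proof}

We now join the pieces. Fix $\eps > 0$ such that $p\eps < \de$ and Lemma~\ref{lem:piece} holds for all $k$.

\begin{lem} \label{lem:poly}
If Laurent polynomials satisfy \eqref{limit} and the triples $(f_k, g_k, d_k)$ are $\eps$-admissible, then all the triples vanish.
\end{lem}

\begin{proof}
Let $k(j)$ be the number of the piece containing $e_j$. Give the monomial $z^{\bn}$ the weights
$$
  w_s(\bn) = \sum_{j=1}^m (s - k(j)) n_j l_j, \quad \text{so that} \quad w_k(\bn) = w_s(\bn) + (k - s) \, \bn \cdot \bl.
$$
Let $\nu_s$ be the least value of $w_s$ on the monomials of $f_s$, $g_s$, $d_s$, with $\nu_s = \iy$ for a zero triple. Suppose that $\nu = \min_s \nu_s$ is finite and is attained at $s = k$. Substitute
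$$
  z_j = t^{(k - k(j)) l_j}, \quad e_j \notin G_k, \quad t \to +0,
$$
and keep the variables of $G_k$ fixed, with $P_k \ne 0$ and $z_j \ne 0, \pm 1$. Then $z^{\bn}$ has the order $t^{w_k(\bn)}$. The block of an edge in $M$ tends to $0$ as $z_j \to 0$ and to $-2 \cdot \one$ as $z_j \to \iy$. Hence
\begin{equation} \label{Mlim}
  M := M[G,\deg] = M[G_k,\si_k] + O(t^{\de}),
\end{equation}
and the limit matrix is invertible. Logarithmic differentiation of $\mathcal P$ gives
\begin{equation} \label{logder}
  \frac{\mathcal L_s}{P} = \tr \bigl( (\one + R)^{-1} \dot R \bigr) - 2 \tr (M^{-1} Z_s), \quad Z_s := (\one + R)^{-1} \dot R (\one + R)^{-1}.
\end{equation}
Here $R = R^0(z_e)$ and $\dot R$ belong to the edge $e$ carrying $I_s$, and the block $Z_s$ is placed at its ends.

Consider first $s = k$. By (i), all the monomials of weight $w_k = \nu$ have the same exponents outside $G_k$. Therefore $t^{-\nu} (f_k, g_k, d_k)$ tends to a nonzero triple $(f^0, g^0, d^0)$ of Laurent polynomials in the variables of $G_k$, which is $\eps$-admissible after a shift. By \eqref{Mlim} and \eqref{logder},
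\begin{equation} \label{own}
  t^{-\nu} \frac{\mathcal L_k}{P} \to \frac{\al f^0 + \be g^0 + \ga d^0}{P_k},
\end{equation}
where $\al$, $\be$, $\ga$ correspond to the piece $G_k$.

Now let $s \ne k$ and $I_s = [a,b]$. Omitting the indices, we have
$$
  Z_s = \frac{1}{(1 - z^2)^2} \begin{bmatrix} f - 2z^2 d + z^2 g & (z + z^3) d - z(f + g) \\ (z + z^3) d - z(f + g) & g - 2z^2 d + z^2 f \end{bmatrix}.
$$
By \eqref{windows}, the numerator of each entry that is not discarded has frequencies in $[\de' - \eps, 4l - \de' + \eps]$. Here $\de' = 2a$ and $\de' = 2(l-b)$ for the two diagonal entries, and $\de' = l$ for the others. The weights $w_s$ of its monomials are at least $\nu_s \ge \nu$. The denominator has the order $1$ for $s < k$, and the order $t^{-4(s-k)l}$ for $s > k$. In both cases the entry is
$$
  O\bigl( t^{\nu + |k-s|(\de' - \eps)} \bigr) = O\bigl( t^{\nu + \de' - p\eps} \bigr).
$$
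This is $o(t^{\nu})$ unless $\de' = 0$, that is, unless the entry is the diagonal one at a vertex $x \in I_s$. Such a vertex does not belong to $G_k$ by (iii). So \eqref{Mlim} gives $(M^{-1})_{xx} = 1/\si_k(x) + O(t^{\de})$, and
$$
  \tr (M^{-1} Z_s) = \sum_{x \in I_s \cap V} \frac{(Z_s)_{xx}}{\si_k(x)} + o(t^{\nu}).
$$

Thus, up to $o(t^{\nu})$, each $\mathcal L_s/P$ with $s \ne k$ is a Laurent polynomial in the variables of $G_k$. Its coefficients depend on $t$, but its exponents lie in a fixed finite set. The same is true of $H$. By \eqref{limit}, the right-hand side of \eqref{own} is a pointwise limit of such polynomials on an open set, so it is a Laurent polynomial itself. This contradicts Lemma~\ref{lem:piece}.
\end{proof}

\begin{lem} \label{lem:entire}
Let $z_j = \zeta_j e^{i\rho l_j}$, $|\zeta_j| = 1$. Suppose that entire functions of $\rho$ satisfy \eqref{limit}, that the triples $(f_k,g_k,d_k)$ are $\eps/2$-admissible, and that $H$ has frequencies in a compact set. Then all the triples vanish.
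\end{lem}

\begin{proof}
Multiply the solution by the Fourier transform of a nonzero smooth function supported in $[-\eps/4, \eps/4]$. Its components become the Fourier transforms of smooth compactly supported functions $\mu_r$. For $|t| < \eps/4$, form the series
$$
  u_r^t = \sum_{\bn \in \mathbb Z^m} \zeta^{-\bn} \mu_r(t + \bn \cdot \bl) z^{\bn}.
$$
The inverse Fourier transform of \eqref{limit}, evaluated at the points $t + \bn \cdot \bl$, says that $u^t = [u_r^t]$ is a solution of \eqref{limit} in formal series. Its triples are $\eps$-admissible, and all its exponents lie in a fixed slab $|\bn \cdot \bl| \le C$.

Suppose that $\mu = \mu_r \ne 0$ corresponds to one of $f_k$, $g_k$, $d_k$, and let $t_0$ be the right end of its support. Consider the functions $t \mapsto \mu(t + \bn \cdot \bl)$ on $(-\eps/4,\eps/4)$ with $|\bn \cdot \bl - t_0| < \eps/4$. Their supports have different right ends, so they are linearly independent. Since $l_2/l_1$ is irrational, for large $X$ the set
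$$
  B_X = \{ \bn \colon |n_j| \le X, \ j = \overline{2,m} \}
$$
contains at least $cX^{m-1}$ such points $\bn$, with $c > 0$. Hence the restrictions of the coefficients of $u_r^t$ to $B_X$ span a space of dimension at least $cX^{m-1}$.

On the other hand, the slab has only $O(X^{m-2})$ points in $B_{X+2} \setminus B_X$. So, for large $X$, some finite linear combination of the solutions $u^t$ vanishes on $B_{X+2} \setminus B_X$, while its $r$-th component does not vanish on $B_X$. The coefficients of \eqref{limit} are polynomials of degree at most two in each variable. Therefore the part of this combination with exponents in $B_X$ is again a solution. It has finitely many terms, contrary to Lemma~\ref{lem:poly}.
\end{proof}

\bigskip

{\bf \large 5. Uniqueness and stability}

\bigskip

Let $\| q \|, \| \tilde q \| \le Q$, and let $h = q - \tilde q$ vanish outside $U$. Form the vector function $F(\rho)$ with the following components. For an interval of type 1 or 3, take the entries of $\rho (T_{I_k} - \tilde T_{I_k})$. For an interval of type 2, take
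$$
  \rho^2 (S' \tilde S - S \tilde S')(b,\la) = \rho^2 \int_0^b h S \tilde S \, dx.
$$
These functions are entire, of exponential type at most $|I_k|$ and $2b$, respectively. They are bounded on $\mathbb R$, and the Euclidean norm $|F|$ is even on $\mathbb R$.

\begin{lem} \label{lem:F}
$\| h \| \le C_Q \| F \|_{L_2(\mathbb R)}$, where the right-hand side may be infinite.
\end{lem}

\begin{proof}
For type 2, the transformation operators \cite{FY01} give
$$
  2\rho^2 S \tilde S = 1 - \cos 2\rho x + \int_0^x \mathcal V(x,t) \cos 2\rho t \, dt, \quad |\mathcal V| \le C_Q.
$$
If $F \in L_2(\mathbb R)$, then $\int_0^b h \, dx = 0$ by the Riemann-Lebesgue lemma. Parseval's identity and the inversion of a Volterra operator yield the estimate on $[0,b]$.

For the other types, let $\Phi$ be the solution with $\Phi(a) = 1$, $\Phi'(a) = 0$. Then
$$
  \int_a^b h \Phi \tilde \Phi \, dx = \bigl( (\Phi' - \tilde \Phi') \tilde \Phi - (\Phi - \tilde \Phi) \tilde \Phi' \bigr)(b,\la).
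$$
For real $|\rho| \ge 1$, this is at most $C_Q |F(\rho)|$ in absolute value. For functions of a fixed exponential type, the $L_2$-norms over $\mathbb R$ and over $\mathbb R \setminus [-1,1]$ are equivalent. The product $2\Phi\tilde\Phi$ has a representation of the above form, with $+\cos 2\rho x$ and with $x$ counted from $a$. So we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta = \eps/4$, and take any integer $N \ge |G|/\eta$. Suppose that \eqref{stab} is false. Then there are pairs $q_{\nu}$, $\tilde q_{\nu}$, $\nu \in \mathbb N$, satisfying the hypotheses and such that
$$
  \| h_{\nu} \| > \nu \Bigl( \sum_{n \in \mathcal N} \Xi_{\nu n}^2 \Bigr)^{1/2}, \quad \Xi_{\nu n} := |\la_n(q_{\nu}) - \la_n(\tilde q_{\nu})|.
$$
We pass to subsequences without changing the notation.

\smallskip

{\it Step 1. Moving to high energy.} We construct points $x_{\nu} \to +\iy$ and entire functions $\phi_{\nu}$ with frequencies in $[-\eta,\eta]$ such that
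\begin{equation} \label{norm}
  |(\phi_{\nu} F_{\nu})(x_{\nu})| \ge 1/2, \quad |(\phi_{\nu} F_{\nu})(x_{\nu} + x)| \le 2(1 + |x|), \quad x \in \mathbb R,
\end{equation}
and, for each fixed $r > 0$,
\begin{equation} \label{small}
  \max \bigl\{ |\phi_{\nu}(\rho)| \, \Xi_{\nu n} \colon n \in \mathcal N, \ |\rho_n^0 - x_{\nu}| \le r, \ |\rho - x_{\nu}| \le r \bigr\} \to 0.
\end{equation}

Write $\langle x \rangle = 1 + |x|$ and $\Xi_{\nu}^*(x) = \sup_{n \in \mathcal N} \Xi_{\nu n} / \langle x - \rho_n^0 \rangle$. Then $\| \Xi_{\nu}^* \|_{L_2(\mathbb R)}^2 \le 2 \sum_{n \in \mathcal N} \Xi_{\nu n}^2$. By Lemma~\ref{lem:F}, there is a point $y_{\nu} \ge 0$ with $|F_{\nu}(y_{\nu})| > c\nu \, \Xi_{\nu}^*(y_{\nu})$, where $c > 0$ does not depend on $\nu$. Let $x_{\nu}$ maximize $|F_{\nu}(x)| / \langle x - y_{\nu} \rangle$ over $\mathbb R$. Since $|F_{\nu}|$ is even, we may take $x_{\nu} \ge 0$. Put $m_{\nu} = |F_{\nu}(x_{\nu})| > 0$. The inequality $\langle x + y \rangle \le \langle x \rangle \langle y \rangle$ gives
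\begin{equation} \label{local}
  |F_{\nu}(x)| \le m_{\nu} \langle x - x_{\nu} \rangle, \quad x \in \mathbb R, \qquad
  \Xi_{\nu n} \le \frac{m_{\nu}}{c\nu} \langle \rho_n^0 - x_{\nu} \rangle, \quad n \in \mathcal N.
\end{equation}
If the sequence $x_{\nu}$ is unbounded, we take $\phi_{\nu} = 1/m_{\nu}$.

Suppose that it is bounded. By the Phragm\'en-Lindel\"of and Montel theorems, $F_{\nu}/m_{\nu}$ converges locally uniformly to an entire function $F_{\iy} \not\equiv 0$. Let $\varphi \not\equiv 0$ be the Fourier transform of a smooth even function supported in $[-\eta,\eta]$. For $s \in \mathbb N$, let $m_s'$ be the maximum of $|x^s \varphi(x) F_{\iy}(x)|$ on $\mathbb R$, attained at $x_s' \ge 0$. The function $\varphi F_{\iy}$ is bounded on $\mathbb R$ and is nonzero at arbitrarily large points, so $x_s' \to \iy$. For fixed $s$, put
$$
  \phi(\rho) = \frac{\rho^s \varphi(\rho)}{m_s' m_{\nu}}.
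$$
The function $\varphi$ decays rapidly in horizontal strips. Hence, by \eqref{local}, for sufficiently large $\nu = \nu(s)$ we have
$$
  \sup_{\mathbb R} |\phi F_{\nu}| \le 2, \quad |(\phi F_{\nu})(x_s')| \ge \frac12, \quad
  |\phi(\rho)| \, \Xi_{\nu n} \le \frac1s \quad \text{for } n \in \mathcal N, \ |\rho - \rho_n^0| \le s.
$$
The pairs with the numbers $\nu(s)$, the points $x_s'$ and these multipliers satisfy \eqref{norm} and \eqref{small}.

\smallskip

{\it Step 2. Passing to the limit.} In this step, all functions are evaluated at $x_{\nu} + \rho$, and the limits are locally uniform in $\rho \in \mathbb C$. Put $\hat \phi_{\nu}(\rho) = \rho \phi_{\nu}(\rho)$. By \eqref{norm}, we may assume that $\phi_{\nu} F_{\nu}$ tends to a nonzero entire vector function of at most linear growth on $\mathbb R$. The exponential types of its components exceed those indicated for $F$ by at most $\eta$. We may also assume that $e^{ix_{\nu} l_j} \to \zeta_j$, and that $e^{ix_{\nu} a_k}$ and $e^{ix_{\nu} b_k}$ converge. Put $z_j = \zeta_j e^{i\rho l_j}$. Then $R_j$ and $\tilde R_j$ tend to $R^0(z_j)$, and $D_{\nu} \to P(z)$.

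Let $I_k = [a,b]$ be of type 1 or 3. We have $T_e = T_{[b,l]} T_{I_k} T_{[0,a]}$, and the outer factors are the same for $q_{\nu}$ and $\tilde q_{\nu}$. By \eqref{asT}, $\hat \phi_{\nu} (T_e - \tilde T_e)$ tends to a matrix $X$. By the Paley-Wiener-Schwartz theorem, its entries have frequencies within $\eta$ of the intervals
$$
  \begin{bmatrix} [l - 2|I_k|, \, l] & [l - 2b, \, l - 2a] \\ [2a - l, \, 2b - l] & [-l, \, 2|I_k| - l] \end{bmatrix}.
$$
The relation $\det T_e = \det \tilde T_e$ gives in the limit $z_e^{-1} X_{11} = -z_e X_{22} =: d_k$. The first expression has no frequencies above $\eta$, and the second has none below $-\eta$. So $d_k$ has frequencies in $[-\eta,\eta]$. By \eqref{defR}, $\hat \phi_{\nu} (R - \tilde R)$ tends to the matrix \eqref{dir} with the entries $f_k = -z_e X_{21}$, $g_k = z_e X_{12}$ and $d_k$.

Let $I_k$ be of type 2. By \eqref{defR2}, the only nonzero entry of $R - \tilde R$ is
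$$
  \frac{S^+}{S^-} - \frac{\tilde S^+}{\tilde S^-} = \frac{S' \tilde S - S \tilde S'}{2i\rho \, S^- \tilde S^-}, \quad \text{where} \quad 2i\rho S^- = -e^{-i\rho l} + O(\rho^{-1}).
$$
The Wronskian is constant on $[b,l]$. Hence $\hat \phi_{\nu} (R - \tilde R)$ tends to \eqref{dir} with $f_k = d_k = 0$ and with $g_k$ equal to $2i z_e^2$ times the limit of the corresponding component of $\phi_{\nu} F_{\nu}$.

In all cases, the triples $(f_k,g_k,d_k)$ are $\eta$-admissible. They determine the limit of $\phi_{\nu} F_{\nu}$, so they are not all zero. Since $\mathcal P$ is a polynomial,
\begin{equation} \label{Psi}
  \hat \phi_{\nu} (D_{\nu} - \tilde D_{\nu}) \to \Psi := \sum_{k=1}^p \mathcal L_k(f_k,g_k,d_k).
\end{equation}

{\it Step 3. Using the eigenvalues.} Choose $n_{\nu}$ so that $\rho_{n_{\nu}}^0$ is nearest to $x_{\nu}$. By Lemma~\ref{lem:weyl}, we may assume that, for each $s \in \mathbb Z$, the differences $\rho_{n_{\nu} + s}(q_{\nu}) - x_{\nu}$ converge to a real number $\xi_s = \pi s/|G| + O(1)$. We may also assume that $n_{\nu} + s$ either belongs to $\mathcal N$ for all large $\nu$ or lies outside $\mathcal N$ for all large $\nu$. Let $\mathcal S$ be the set of the indices $s$ of the first kind. By Hurwitz's theorem, $\{ \xi_s \}_{s \in \mathbb Z}$ is the sequence of all the zeros of $P(z(\rho))$, with their multiplicities.

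Fix a finite subset of $\mathcal S$. Let $\pi_{\nu}$ and $\tilde \pi_{\nu}$ be the monic polynomials whose zeros are the corresponding numbers $\rho_{n_{\nu} + s}$ for $q_{\nu}$ and $\tilde q_{\nu}$. Write $D_{\nu} = \pi_{\nu} E_{\nu}$ and $\tilde D_{\nu} = \tilde \pi_{\nu} \tilde E_{\nu}$. By the maximum principle, $\tilde E_{\nu}$ is bounded, uniformly for large $\nu$, on each disc of fixed radius centered at $x_{\nu}$. We have
$$
  \hat \phi_{\nu} (D_{\nu} - \tilde D_{\nu}) = \pi_{\nu} \hat \phi_{\nu} (E_{\nu} - \tilde E_{\nu}) + \hat \phi_{\nu} (\pi_{\nu} - \tilde \pi_{\nu}) \tilde E_{\nu}.
$$
For the indices involved, $|\rho_n - \tilde \rho_n| \le C \, \Xi_{\nu n}/x_{\nu}$. So the last term tends to zero on these discs by \eqref{small}. It follows from \eqref{Psi} that $\Psi$ vanishes on the sequence $\{ \xi_s \}_{s \in \mathcal S}$, with multiplicities counted.

The integers outside $\mathcal S$ are at least $N$ apart. Hence the remaining zeros can be included in a real sequence $\xi_s' = \pi N s/|G| + O(1)$, $s \in \mathbb Z$. The canonical product $\Omega$ with the zeros $\xi_s'$ has exponential type $|G|/N \le \eta$ and polynomial growth on $\mathbb R$, as one sees by comparison with $\sin(|G|\rho/N)$ (cf.\ \cite{Levin}). The function $H = \Omega \Psi / P(z(\rho))$ is entire, and therefore of exponential type. Since $P(0) \ne 0$, it has polynomial growth on a line $\mathrm{Im}\, \rho = \mathrm{const} > 0$. Thus $H$ has frequencies in a compact set.

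The triples $(\Omega f_k, \Omega g_k, \Omega d_k)$ are $\eps/2$-admissible and not all zero. Together with $H$, they satisfy \eqref{limit}. This contradicts Lemma~\ref{lem:entire} and proves the theorem.
\end{proof}

\bigskip

{\bf \large 6. Sharpness}

\bigskip

We need an estimate for the direct problem. Let $\| q \|, \| \tilde q \| \le Q \le Q_0$, and let $h = q - \tilde q$ have zero mean on every edge. Along the segment joining $\tilde q$ to $q$, the eigenvalue $\la_n$ is piecewise analytic. Its derivative is $\int_G h y^2 \, dx$, where $y$ is a real normalized eigenfunction. For large $n$, on each edge $y = c_j (\cos(\rho_n x + \theta_j) + O(Q/n))$ with bounded $c_j$. Putting $\hat h_j(\rho) = \int_0^{l_j} h_j(x) e^{2i\rho x} \, dx$ and using Lemma~\ref{lem:weyl}, we obtain
\begin{equation} \label{direct}
  |\la_n - \tilde \la_n| \le C \sum_{j=1}^m \max_{|\rho - \rho_n^0| \le C} |\hat h_j(\rho)| + \frac{CQ}{n} \| h \|, \quad n \ge n_1.
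\end{equation}
Here $\rho$ is real, and $C$, $n_1$ depend only on $G$ and $Q_0$. By the Plancherel-P\'olya inequality \cite{Levin}, for any $h \in L_2(G)$ the sum over $n$ of the squares of these maxima does not exceed $C \| h \|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
1. Write $U$ as a union of nonoverlapping intervals $J$, each lying on an edge. Choose $\kappa > 1$ with $\kappa |G| < 2|U|$, and fix $r \in \mathbb N$. For large $\Lambda$, consider the real functions $h$ which vanish outside $U$ and satisfy the following conditions on each $J = [a,b]$:

\smallskip

--- $h$ is a linear combination of the functions $\sin (\pi s (x-a)/|J|)$ with $\pi s/|J| \le 2\Lambda$;

--- $h$ has zero mean, and its derivatives of order less than $r$ vanish at $a$ and $b$.

\smallskip

\noindent These functions form a space of dimension $2\Lambda |U|/\pi - O(r)$, on which $\| h^{(r)} \| \le (2\Lambda)^r \| h \|$.

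Take $Q_0 = 1$ in \eqref{direct}. Choose $n_0 = \kappa \Lambda |G|/\pi + O(1)$ so that $\rho_n^0 - C \ge \kappa\Lambda$ for $n > n_0$. For large $\Lambda$, the dimension of our space exceeds $n_0$, and $n_0 \ge n_1$. By the Borsuk-Ulam theorem, each sphere $\| h \| = t \le 1$ in this space contains a function $h$ such that $\la_n(h) = \la_n(-h)$ for all $n \le n_0$. Integrating by parts $r$ times in $\hat h_j$ and using \eqref{direct}, we get
$$
  \Bigl( \sum_{n=1}^{\iy} |\la_n(h) - \la_n(-h)|^2 \Bigr)^{1/2} \le C (\kappa^{-r} + t) \| h \|,
$$
where $C$ depends only on $G$. Since $r$ is arbitrarily large and $t$ is arbitrarily small, \eqref{stab} fails.

\smallskip

2. The characteristic function can be written as
$$
  \Delta(\la) = \Delta_1(\la) S(b,\la) + \Delta_2(\la) S'(b,\la),
$$
where $\Delta_1$, $\Delta_2$ are real entire functions which do not depend on the potential on $[0,b]$ and are not both zero. As functions of $\rho$, they have exponential type at most $|G| - b$ and polynomial growth on $\mathbb R$. Let $\varphi \not\equiv 0$ be the Fourier transform of a real even smooth function supported in $|x| \le 2b - |G|$. For real $t$, the pair
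\begin{equation} \label{pair}
  S(b,\la) + t\varphi(\rho) \Delta_2(\la), \quad S'(b,\la) - t\varphi(\rho) \Delta_1(\la)
\end{equation}
gives the same function $\Delta$. Recall the representations
\begin{gather*}
  S(b,\la) = \frac{\sin \rho b}{\rho} - \frac{\om \cos \rho b}{\rho^2} + \frac{1}{\rho^2} \int_0^b \mathcal K_1(x) \cos \rho x \, dx, \\
  S'(b,\la) = \cos \rho b + \frac{\om \sin \rho b}{\rho} + \frac{1}{\rho} \int_0^b \mathcal K_2(x) \sin \rho x \, dx,
\end{gather*}
where $\om = \frac12 \int_0^b q \, dx = \int_0^b \mathcal K_1 \, dx$. Borg's local solvability theorem (\cite{Borg}, \cite[Section~1.8]{FY01}; see \cite[Section~4]{B17} for this form) implies the following. Every sufficiently small real $L_2$-perturbation of $(\mathcal K_1, \mathcal K_2)$ which preserves $\int_0^b \mathcal K_1 \, dx$ corresponds to a real potential in $L_2(0,b)$.

The functions $\varphi\Delta_1$ and $\varphi\Delta_2$ are real and even, decay rapidly on $\mathbb R$, and have exponential type at most $b$. By the Paley-Wiener theorem, \eqref{pair} is a perturbation of this kind for small $t$. Different values of $t$ give different potentials with the same spectrum.
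\end{proof}

\begin{remark}
Suppose that $q - \tilde q$ vanishes outside $U$ and has zero mean on each $I_k$. Then \eqref{direct}, together with the obvious bound $C \| h \|$ for the first $n_1$ eigenvalues, gives the inequality opposite to \eqref{stab}. Thus, under the assumptions (i)--(iv), the two sides of \eqref{stab} are equivalent for such pairs. By Corollary~\ref{cor:half} and Theorem~\ref{thm:sharp}, on every graph with odd degrees and rationally independent lengths, the supremum of $|U|$ over the finite unions of intervals for which \eqref{stab} holds is exactly $|G|/2$.
\end{remark}

\end{document}
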